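\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\p}{\mathfrak p}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\E}{\mathcal E}
\newcommand{\ad}{\operatorname{ad}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corb}{Corollary B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{On the growth of the energy density for cyclic $G$-Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For cyclic $G$-Higgs bundles of every type, inner or outer and of any order, we find the optimal pointwise bounds for the energy density along the $\C^*$-action. This determines exactly the types for which the monotonicity conjecture of Dai and Li is true. Apart from those on which the action is trivial, they are the Coxeter types treated by Sagman and To\v{s}i\'c, the twisted Coxeter types, and a short explicit list of others.
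\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a closed Riemann surface of genus at least $2$, and let $G$ be a connected simple complex Lie group with Lie algebra $\g$, Killing form $\nu$ and Coxeter number $r$. If $(P,\phi)$ is a stable $G$-Higgs bundle on $S$, then for every $t\in\C^*$ there is a unique metric $h$ with
$$F(\nabla_h)+|t|^2[\phi,\phi^{*_h}]=0.$$
It defines an equivariant harmonic map $f_t:\tilde S\to G/K$, whose energy density with respect to a fixed conformal metric is $e(f_t)=|t\phi|_h^2$. We study how this function depends on $|t|$ when $(P,\phi)$ is cyclic.

\begin{defn}
Let $\theta$ be an automorphism of $\g$ of finite order $m\ge1$. We say that $(P,\phi)$ is cyclic of type $\theta$ if the Lie algebra bundle $\ad P$ has a holomorphic automorphism $s$, isomorphic to $\theta$ on each fibre, such that $s\phi=e^{2\pi i/m}\phi$.
\end{defn}

The cyclic Higgs bundles of \cite{ST} have inner type, and they are called Coxeter cyclic when $m=r$. For general $\theta$, see \cite{GP,GPR}. If $m\geq3$, the maps $f_t$ are weakly conformal, so $e(f_t)$ is the conformal factor of the induced metric on a branched minimal surface.

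Write $\g_j$ for the $e^{2\pi ij/m}$-eigenspace of $\theta$, and call $\theta$ \emph{generating} if $\g_1$ generates $\g$. If $\theta$ is not generating, then every stable bundle of type $\theta$ is fixed by the $\C^*$-action (see \S\ref{sec:metrics}), and $e(f_t)$ does not depend on $t$. We therefore consider only generating types.

\subsection{Monotonicity}
Dai and Li conjectured that $e(f_t)$ increases pointwise with $|t|$, and proved this for Coxeter cyclic $\mathrm{SL}(n,\C)$-Higgs bundles \cite{DL}. Sagman and To\v{s}i\'c proved it for stable and simple Coxeter cyclic $G$-Higgs bundles, for all $G$ \cite[Theorem B]{ST}. Both proofs rely on the reduction of Hitchin's equations to a scalar Toda system. Recently, Hu proved the conjecture for all stable $\mathrm{SL}(2,\C)$-Higgs bundles, and gave counterexamples for $\mathrm{SL}(n,\C)$, $n\geq3$ \cite{Hu}. Our first theorem decides the conjecture for every cyclic type.

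Let $\fa$ be the real part of a Cartan subalgebra of $\g_0$, identified with its dual by $\nu$, and let $\Lambda\subset\fa$ be the set of non-zero weights of $\g_1$. A generating automorphism is described by its Kac diagram, an affine Dynkin diagram whose nodes are labelled $0$ or $1$ (see \S\ref{sec:aut}).

\begin{thma}
For a generating automorphism $\theta$, the following are equivalent.
\begin{enumerate}
\item For every $S$ and every stable cyclic $G$-Higgs bundle of type $\theta$ on $S$, $e(f_t)$ is pointwise non-decreasing in $|t|$.
\item $\nu(\beta,\gamma)\le0$ for all distinct $\beta,\gamma\in\Lambda$.
\item The Kac diagram of $\theta$ is in Table \ref{table}.
\end{enumerate}
Suppose that these hold, and that $(P,\phi)$ is stable of type $\theta$ and not fixed by $\C^*$. Then for $|t|<|t'|$ we have $e(f_t)<e(f_{t'})$ outside a finite subset of $S$. If all labels are $1$, the inequality is strict wherever $\phi\neq0$.
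\end{thma}

\begin{table}[ht]
\begin{tabular}{l|l|c|c}
Diagram & Nodes labelled $0$ & $m$ & $[\g_0,\g_0]$\\ \hline
any untwisted & none & $r$ & $0$\\
any twisted & none & twisted Coxeter number & $0$\\
$\mathrm A_1^{(1)}$ & one node & $1$ & $\fsl_2$\\
$\mathrm B_n^{(1)}$, $n\ge3$ & the long nodes & $2$ & $\mathfrak{so}_{2n}$\\
$\mathrm C_n^{(1)}$, $n\ge2$ & one end & $2n-1$ & $\fsl_2$\\
$\mathrm C_n^{(1)}$, $n\ge2$ & both ends & $2n-2$ & $\fsl_2\oplus\fsl_2$\\
$\mathrm F_4^{(1)}$ & the long nodes & $6$ & $\fsl_4$\\
$\mathrm G_2^{(1)}$ & the long nodes & $3$ & $\fsl_3$\\
$\mathrm A_{2n}^{(2)}$, $n\ge1$ & the longest node & $4n$ & $\fsl_2$\\
$\mathrm A_{2n}^{(2)}$, $n\ge2$ & all but the shortest & $4$ & $\mathfrak{sp}_{2n}$\\
$\mathrm A_{2n-1}^{(2)}$, $n\ge3$ & the long node & $4n-4$ & $\fsl_2$\\
$\mathrm D_{n+1}^{(2)}$, $n\ge2$ & all but one end & $2$ & $\mathfrak{so}_{2n+1}$\\
$\mathrm D_{n+1}^{(2)}$, $n\ge2$ & the long nodes & $4$ & $\fsl_n$\\
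$\mathrm E_6^{(2)}$ & the long nodes & $12$ & $\fsl_3$\\
$\mathrm D_4^{(3)}$ & the long node & $9$ & $\fsl_2$
\end{tabular}
\medskip
\caption{The generating types with monotone energy density.}\label{table}
\end{table}

The first row recovers \cite[Theorem B]{ST}. For inner types and simply laced $G$ of rank at least $2$, Theorem A shows that the Coxeter hypothesis made there is necessary. From the third row on, $\g_0$ is not abelian.

\subsection{Growth exponents}
Theorem A comes from a sharp estimate that holds for all generating types. For $\beta\in\Lambda$, let
$$\pi_\beta(v)=v-\frac{1+\beta(v)}{|\beta|^2}\,\beta$$
be the orthogonal projection of $\fa$ onto the hyperplane $\{\beta=-1\}$. Let $\Omega_\theta$ be the closed convex hull of all points $\pi_{\beta_N}\cdots\pi_{\beta_1}(0)$, $N\geq0$. It is compact, and we put
$$a_\theta=\min_{\beta\in\Lambda,\,v\in\Omega_\theta}(1+\beta(v)),\qquad b_\theta=\max_{\beta\in\Lambda,\,v\in\Omega_\theta}(1+\beta(v)).$$

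\begin{thmb}
Let $\theta$ be generating. Every stable cyclic $G$-Higgs bundle of type $\theta$ satisfies
\begin{equation}\label{eq:main}
|t|^{2a_\theta}\,e(f_1)\le e(f_t)\le|t|^{2b_\theta}\,e(f_1)\qquad\text{on $S$, for all }|t|\ge1.
\end{equation}
Both bounds are optimal for each $t$. More precisely, fix $|t|>1$ and $\eta>0$. In every sufficiently large genus there are a hyperelliptic surface, a stable and simple cyclic $G$-Higgs bundle of type $\theta$ on it with $\phi$ nowhere zero, and a point at which $e(f_t)/e(f_1)$ is within $\eta$ of $|t|^{2a_\theta}$. The same is true for $|t|^{2b_\theta}$.
\end{thmb}

Outside Table \ref{table} we have $a_\theta<0$, so the ratio $e(f_t)/e(f_1)$, $|t|>1$, can be arbitrarily small. For inner types of $\mathrm{SL}(n,\C)$ there is a dichotomy.

\begin{corb}
Let $\theta$ be inner and generating, of order $m$. Then $2-r\le a_\theta$ and $b_\theta\le r$.
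\begin{enumerate}
\item If $m=r$, then $(a_\theta,b_\theta)=(0,r)$.
\item If $\g=\fsl(n,\C)$ and $2\le m<n$, then $(a_\theta,b_\theta)=(2-n,n)$.
\end{enumerate}
\end{corb}

Thus already in order $n-1$ the energy density can decay at the fastest rate possible in rank $n$. The examples in \cite{Hu} are cyclic of every order dividing $n-2$, and for those particular types they attain the exponent $2-n$ asymptotically.

\subsection{Methods}
As in \cite{Hu}, we work with the derivative $u$ of the harmonic metric with respect to $\log|t|$. We show that $u$ takes values in $\Omega_\theta$ up to conjugation. For $\mathrm{SL}(2,\C)$ this is Hu's estimate, and in general it is a maximum principle for invariant convex sets, in the tradition of Weinberger \cite{We} and Hamilton \cite{Ha}. The main work is in the converse. We show that each projection $\pi_\beta$ is realized geometrically, by attaching small handles that carry a Higgs field of weight $\beta$.

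\begin{remark}
Theorems A and B concern all bundles of a given type on all surfaces. For a type outside Table \ref{table}, we do not decide monotonicity on a prescribed surface, or within a prescribed family such as the Hitchin section.
\end{remark}

\section{Preliminaries}
\subsection{Automorphisms of finite order}\label{sec:aut}
Fix a $\theta$-invariant compact real form of $\g$. Let $\xi\mapsto\xi^*$ be minus its conjugation, and put $o(\xi,\xi')=\nu(\xi,\xi'^*)$. Let $\p_0=\{w\in\g_0:w^*=w\}$, and let $G_0$ and $K_0$ be the connected subgroups with Lie algebras $\g_0$ and $i\p_0$. We take $\fa$ maximal abelian in $\p_0$, and write $W_0$ for the Weyl group of $\g_0$. If $\xi\in\g_1$ has weight $\beta$, then $[\xi,\xi^*]\in\p_0$ commutes with $\fa$, and pairing with $\fa$ gives
\begin{equation}\label{eq:bracket}
[\xi,\xi^*]=|\xi|^2\beta.
\end{equation}

\begin{thm}[Kac, {\cite[\S\S8.3--8.6]{Kac}}]\label{thm:kac}
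Let $\g$ have type $X_N$, and let $\kappa$ be the order of $\theta$ in $\mathrm{Out}(\g)$. There are coprime integers $p_0,\dots,p_\ell\ge0$, where $\ell=\dim\fa$, and generators $E_i\in\g_{p_i}$ of $\g$, of weights $\alpha_i\in\fa$, with the following properties.
\begin{enumerate}
\item The $\alpha_i$ have Dynkin diagram $X_N^{(\kappa)}$. Up to scale, their only linear relation is $\sum n_i\alpha_i=0$, where $n_i\geq1$ are the marks. Moreover $m=\kappa\sum n_ip_i$.
\item The $\alpha_i$ with $p_i=0$ are a system of simple roots for $\g_0$.
\item $\g_1=\bigoplus_{p_i=1}V_i$, where $V_i$ is an irreducible $\g_0$-module with lowest weight vector $E_i$.
\end{enumerate}
\end{thm}
The Kac diagram of $\theta$ is $X_N^{(\kappa)}$ with the labels $p_i$.

\begin{lem}\label{lem:gen}
The automorphism $\theta$ is generating if and only if all $p_i\le1$. In that case $\Lambda$ spans $\fa$, and $\sum_{\beta\in\Lambda}c_\beta\beta=0$ for some $c_\beta>0$. Otherwise, some $v\in\fa$ is central in $\g_0$ and acts as the identity on $\g_1$.
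\end{lem}
\begin{proof}
Suppose that all $p_i\le1$. The subalgebra generated by $\g_1$ is non-zero and normalized by every $E_i$, so it is $\g$. Hence $\g_1$ lies in no proper parabolic subalgebra, and no $v\ne0$ has $\beta(v)\ge0$ for all $\beta\in\Lambda$. So $0$ is interior to the convex hull of $\Lambda$, which gives both claims.

If some $p_j\geq2$, then the $\alpha_i$ with $p_i\le1$ are independent, and we solve $\alpha_i(v)=p_i$ for these $i$. The subalgebra generated by $\g_1$ then lies in the positive eigenspaces of $\ad v$.
\end{proof}

\subsection{Harmonic metrics}\label{sec:metrics}
By a metric we mean a Hermitian metric $h(\xi,\xi')=\nu(\xi,\xi'^{*_h})$ on $\ad P$ that comes from a reduction to a maximal compact subgroup. We regard $\g$ as a subalgebra of $\mathrm{End}(\g)$. If $w=w^{*_h}$, we call $w$ Hermitian and write $h\cdot e^w$ for the metric $h(e^w\cdot,e^w\cdot)$. In a holomorphic trivialization, this replaces the matrix $H$ of $h$ by $He^{2w}$. With $\phi=\varphi\,dz$, Hitchin's equations say that
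$$\E(h,\varphi):=-\partial_{\bar z}(H^{-1}\partial_zH)+[\varphi,\varphi^{*_h}]$$
vanishes. This expression transforms as a density. If $\varphi$ is fixed and $\dot H=2Hw$, then
\begin{equation}\label{eq:lin}
\dot\E=-2\nabla_{\bar z}\nabla_zw+2[\varphi,[w,\varphi]^{*_h}].
\end{equation}

A stable bundle has a unique solution $h$, its harmonic metric \cite{Si,BGM}. A parallel Hermitian section $w$ with $[w,\phi]=0$ must then vanish, since $h\cdot e^w$ is also a solution. So the self-adjoint elliptic linearization \eqref{eq:lin} is invertible, and $h$ depends smoothly on $\phi$.

Suppose that $(P,\phi)$ is also cyclic of type $\theta$, and let $\mathcal C_j$ be the eigenbundles of $s$. The metric $s^*h$ solves the same equation as $h$, so $s$ is unitary. Being holomorphic, $s$ is then parallel. The $\theta$-invariant metrics on $\g$ form the Hadamard manifold
$$\X=\{o\cdot e^w:w\in\p_0\}\cong G_0/K_0,\qquad d(h,h\cdot e^w)^2=\nu(w,w).$$
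Hence each fibre of $(\ad P,s,h)$ can be identified with $(\g,\theta,o)$, and we can arrange that a given Hermitian element of $\mathcal C_0$ lies in $\fa$. Two such identifications differ by an element of the group $\hat K$ of automorphisms of $(\g,\theta,o)$. Thus a $\hat K$-invariant subset of $\g$ defines a subset of each fibre, and these subsets are preserved by parallel transport.

If $\theta$ is not generating, then the shortest $v$ as in Lemma \ref{lem:gen} is $\hat K$-invariant. It gives a holomorphic section with $[v,\phi]=\phi$, and by exponentiating we see that $(P,\phi)$ is fixed by $\C^*$. From now on, $\theta$ is generating.

\subsection{The set $\Omega_\theta$}
Since the $\pi_\beta$ are affine, $\Omega_\theta$ is the smallest closed convex set that contains $0$ and is mapped into itself by every $\pi_\beta$. It contains $\pi_\beta(0)$ and $0$, so $a_\theta\le0$ and $b_\theta\ge1$.

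\begin{lem}\label{lem:omega}
\begin{enumerate}
\item $\Omega_\theta$ is compact. If $\theta$ is inner, then $|\beta(v)|\le r-1$ for $\beta\in\Lambda$ and $v\in\Omega_\theta$.
\item $\hat\Omega=\mathrm{Ad}(K_0)\Omega_\theta\subset\p_0$ is compact, convex and $\hat K$-invariant. For $u\in\fa$, the point of $\hat\Omega$ nearest to $u$ lies in $\Omega_\theta$.
\item If $I\subset\Lambda$ is linearly independent, then the orthogonal projection $\pi_I$ onto $\bigcap_{\beta\in I}\{\beta=-1\}$ maps $\Omega_\theta$ into itself. If such sets $I_1,\dots,I_N$ together span $\fa$, then any fixed point of $\pi_{I_N}\cdots\pi_{I_1}$ lies in $\Omega_\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq:bracket} and $\fsl_2$-theory, the reflections $s_\beta$, $\beta\in\Lambda$, permute the weights of $\g$. So they generate a finite group $W$. Choose an orbit $O$ of $W$ with $|\beta(v)|\ge1$ for all $v\in O$ and $\beta\in\Lambda$. Its barycentre is $0$, and for $v\in O$,
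$$\pi_\beta(v)=(1-\lambda)v+\lambda s_\beta(v),\qquad\lambda=\frac{1+\beta(v)}{2\beta(v)}\in[0,1].$$
So the convex hull of $O$ contains $\Omega_\theta$. If $\theta$ is inner, then $\Lambda$ consists of roots. We take the orbit of half the sum of the positive coroots, on which $1\le|\beta(v)|\le r-1$.

(2) The set $\Omega_\theta$ is invariant under all linear isometries of $\fa$ that permute $\Lambda$. An element of $\hat K$ normalizes $\fa$ after composition with an element of $K_0$, so $\hat\Omega$ is $\hat K$-invariant. By Kostant's theorem \cite{Ko}, the orthogonal projection to $\fa$ of $\mathrm{Ad}(K_0)v$, $v\in\fa$, is the convex hull of $W_0v$. So $\hat\Omega$ consists of the elements all of whose $K_0$-conjugates project into $\Omega_\theta$. The remaining claims follow.

(3) The iterates of the average of the $\pi_\beta$, $\beta\in I$, converge to $\pi_I$. The linear part of $\pi_{I_N}\cdots\pi_{I_1}$ is a product of orthogonal projections onto subspaces with zero intersection. So this map is a strict contraction, and its fixed point is the limit of the iterates of $0$.
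\end{proof}

\section{Elliptic systems}
\subsection{The variation of the metric}
Let $(P,\phi)$ be stable and cyclic of type $\theta$, and let $h_\tau$ be the harmonic metric of $(P,e^\tau\phi)$. Put $h=h_0$ and define $u$ by $\partial_\tau H_\tau|_{\tau=0}=2Hu$. It is a Hermitian section of $\mathcal C_0$. Let $T=1+\ad u$, a Hermitian endomorphism of $\mathcal C_1$. Then
\begin{equation}\label{eq:de}
\partial_\tau e(f_{e^\tau})|_{\tau=0}=2h(T\phi,\phi).
\end{equation}
Differentiating $\E(h_\tau,e^\tau\varphi)=0$ by means of \eqref{eq:lin} gives
\begin{equation}\label{eq:u}
\nabla_{\bar z}\nabla_zu=[\varphi,(T\varphi)^{*_h}].
\end{equation}
Let $\Delta=\nabla_1^2+\nabla_2^2$, the derivatives being taken along the real and imaginary parts of $z$. Adding \eqref{eq:u} to its adjoint, we get $\nu(\Delta u,w)=4\operatorname{Re}h([w,\varphi],T\varphi)$ for Hermitian $w$. At a given point, arrange that $u\in\fa$, and let $\varphi_\beta$ be the weight components of $\varphi$. Then
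\begin{equation}\label{eq:system}
\nu(\Delta u,w)=4\sum_{\beta\in\Lambda}\beta(w)\,(1+\beta(u))\,|\varphi_\beta|^2\qquad\text{for all }w\in\fa.
\end{equation}

\subsection{The maximum principle}
\begin{prop}\label{prop:mp}
At every point of $S$, $u$ lies in $\hat\Omega$.
\end{prop}
\begin{proof}
In each fibre, let $v$ be the point of $\hat\Omega$ nearest to $u$, and put $w=u-v$. This is a Lipschitz section. For any closed convex set in a Euclidean space, the map $u\mapsto w$ satisfies $\nu(w-w',u-u')\ge|w-w'|^2$. Here it commutes with parallel transport, so $\nu(\nabla w,\nabla u)\ge|\nabla w|^2$ almost everywhere.

At a given point, arrange that $u\in\fa$. By Lemma \ref{lem:omega}(2), $v\in\Omega_\theta$. Since $\pi_\beta(v)\in\Omega_\theta$, we have $\nu(w,\pi_\beta(v)-v)\le0$, that is, $\beta(w)(1+\beta(v))\ge0$. Hence $\beta(w)(1+\beta(u))\ge\beta(w)^2$, and \eqref{eq:system} gives $\nu(\Delta u,w)\ge4|[w,\varphi]|^2$. Therefore
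$$0=\int_S\nu(\nabla w,\nabla u)+\nu(w,\Delta u)\ge\int_S|\nabla w|^2+4|[w,\varphi]|^2.$$
So $w$ is parallel and commutes with $\phi$. By stability, $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem B, the inequalities]
By Proposition \ref{prop:mp}, the eigenvalues of $T$ lie in $[a_\theta,b_\theta]$. This includes the eigenvalue $1$ of a zero weight. Apply \eqref{eq:de} to each $(P,e^\tau\phi)$ and integrate in $\tau$.
\end{proof}

\section{Higgs bundles on hyperelliptic surfaces}
In this section we prove that \eqref{eq:main} is optimal.

\subsection{Models}
A \emph{model} of genus $g\geq2$ is a pair $(R,A)$ of polynomials in $z$ such that
\begin{itemize}
\item $R$ is scalar of degree $2g+2$, with simple roots, and $R(0)\ne0$;
\item $A$ is $\g_1$-valued of degree at most $g-1$, and its coefficients span $\g_1$.
\end{itemize}
On the surface $S_R$ given by $y^2=R(z)$, the trivial $G$-bundle with Higgs field $\phi=A\,dz/y$ is cyclic of type $\theta$. We write $\varphi=A/y$.

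\begin{lem}
This $G$-Higgs bundle is stable and simple.
\end{lem}
\begin{proof}
A reduction to a maximal parabolic subgroup $Q$ is a holomorphic map $S_R\to G/Q$. Stability asks that the pullback of $T(G/Q)$ have positive degree whenever the reduction is compatible with $\phi$. Since $G/Q$ is Fano, the degree is positive unless the map is constant. A constant reduction is not compatible with $\phi$, because $\g_1$ generates $\g$. Similarly, an automorphism is a constant element of $G$ that centralizes $\g_1$, so it is central.
\end{proof}

The hyperelliptic involution sends $\phi$ to $-\phi$, so it preserves the harmonic metrics $h_\tau:S_R\to\X$. We view these as maps on the sphere $\C\cup\{\infty\}$, and call $c(\tau)=h_\tau(0)$ the \emph{central curve} of the model. Let $\mathcal L$ be the closure of the set of central curves under locally uniform convergence. It is invariant under $G_0$. By Proposition \ref{prop:mp} its members are uniformly Lipschitz, so it also contains their pointwise limits. We will show that $\mathcal L$ contains the geodesic $\tau\mapsto o\cdot e^{\tau v}$ for every $v=\pi_{\beta_N}\cdots\pi_{\beta_1}(0)$.

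\subsection{Approximate solutions}
Below, integrals are taken over the round sphere, and $L^q$-norms use the fixed metric $o$. For a density $\mu$, put
$$\|\mu\|_*=\sup_x\int\big(1+|\log\mathrm{dist}(x,\cdot)|\big)\,|\mu|.$$
Then $\|\mu\|_{L^1}\le\|\mu\|_*\le C\|\mu\|_{L^{3/2}}$. The next lemma is a version of the estimates of Donaldson and Simpson \cite{Do,Si}, with constants that do not depend on $S_R$.

\begin{lem}\label{lem:compare}
Let $(R,A)$ be a model, and let $\tilde h$ be a smooth map from $S_R$ to a compact set $Y\subset\X$, invariant under the hyperelliptic involution. Write the harmonic metric as $\tilde h\cdot e^w$, and put $\E=\E(\tilde h,\varphi)$ and $M=\max|w|_{\tilde h}$. With $C$ depending only on $Y$,
\begin{gather}
M\le C\big(\|w\|_{L^2}+\|\E\|_*\big),\label{eq:sup}\\
\|\bar\partial w\|_{L^2}^2+\|[w,\phi]\|_{L^2}^2\le C(1+M)\Big|\int\nu(\E,w)\Big|.\label{eq:energy}
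\end{gather}
\end{lem}
\begin{proof}
Let $|\cdot|_\lambda$ be the norm of $\tilde h\cdot e^{\lambda w}$. Note that $|w|_\lambda^2=\nu(w,w)$ is independent of $\lambda$. Pair \eqref{eq:lin} with $w$ and integrate over $0\le\lambda\le1$. This gives
\begin{equation}\label{eq:identity}
\partial_z\partial_{\bar z}\,\nu(w,w)=\nu(\E,w)+2\int_0^1\big(|\partial_{\bar z}w|_\lambda^2+|[w,\varphi]|_\lambda^2\big)\,d\lambda.
\end{equation}
For $\eta>0$, the function $\rho=(\nu(w,w)+\eta)^{1/2}$ has $|\partial_{\bar z}\rho|\le|\partial_{\bar z}w|_\lambda$. So $\partial_z\partial_{\bar z}\rho\ge-\frac12|\E|_0$ on $S_R$, and hence on the sphere in the sense of distributions. Green's formula on the sphere, with a non-negative Green's function, gives \eqref{eq:sup} as $\eta\to0$.

For \eqref{eq:energy}, integrate \eqref{eq:identity} over $S_R$ and keep only the range $\lambda\le1/(1+M)$. In this range the metrics stay within distance $1$ of $Y$.
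\end{proof}

The function $w$ is bounded and has finite Dirichlet integral. If $w_0$ is its mean on the sphere, the Poincar\'e--Sobolev inequality gives
\begin{equation}\label{eq:poincare}
\|w-w_0\|_{L^3}\le C\|\bar\partial w\|_{L^2}.
\end{equation}
Fix a model and a closed disc $B\subset\C$ containing no root of $R$. The values of $A$ on $B$ span $\g_1$, so no non-zero constant commutes with $\varphi$ on $B$. Hence
\begin{equation}\label{eq:coercive}
\|w\|_{L^2}\le C\big(\|\bar\partial w\|_{L^2}+\|[w,\varphi]\|_{L^2(B)}\big).
\end{equation}
After doubling $C$, this remains true if $\varphi$ is replaced by a function uniformly close to it on $B$.

\begin{lem}\label{lem:constant}
The constant curve $o$ belongs to $\mathcal L$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:gen} and \eqref{eq:bracket}, $\g_1$ has a basis of weight vectors $\xi_j$ with $\sum[\xi_j,\xi_j^*]=0$. Fix $R$ with $g\ge\dim\g_1$, choose $L^2$-orthonormal holomorphic forms $q_j(z)\,dz/y$, and put $A=\sum q_j\xi_j$. Then $\int[\varphi,\varphi^*]=0$.

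Apply Lemma \ref{lem:compare} to $(R,\epsilon A)$ and $\tilde h=o$. The density $\E=\epsilon^2[\varphi,\varphi^*]$ has integral zero and $L^{3/2}$-norm $O(\epsilon^2)$. By \eqref{eq:energy} and \eqref{eq:poincare},
$$\|\bar\partial w\|_{L^2}^2+\epsilon^2\|[w,\phi]\|_{L^2}^2\le C(1+M)\epsilon^2\|\bar\partial w\|_{L^2}.$$
So $\|\bar\partial w\|_{L^2}\le C(1+M)\epsilon^2$ and $\|[w,\phi]\|_{L^2}\le C(1+M)\epsilon$. By \eqref{eq:sup} and \eqref{eq:coercive}, $M\le C(1+M)\epsilon$, and so $M\to0$ as $\epsilon\to0$. Replacing $\epsilon$ by $e^\tau\epsilon$ shows that the central curves converge to $o$.
\end{proof}

\subsection{Attaching handles}
For $\xi\in\g_1$ and $h\in\X$, consider the function $h'\mapsto d(h,h')^2+|\xi|_{h'}^2$ on $\X$. Along a geodesic the second term is a sum of exponentials, so the function is proper and has positive definite Hessian. It therefore has a unique critical point $J_\xi(h)$, which depends continuously on $h$. The point $h'=J_\xi(h)$ is characterized by
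\begin{equation}\label{eq:J}
h'=h\cdot e^X,\qquad X+[\xi,\xi^{*_{h'}}]=0.
\end{equation}

Fix a model $(R,A)$ of genus $g$. Rescaling $y$, we may assume that $R(0)=1$. Fix also $k\ge2$ and $\xi\in\g_1$, and let $\sigma(z)=c_k/|z^{2k}-1|$, with $c_k$ chosen so that $\int_\C\sigma=1$. For small $\delta>0$, put
$$L=\log\frac1\delta,\quad\epsilon^2=\frac{\pi c_k\delta^{2k-2}}{L},\quad R_\delta=(z^{2k}-\delta^{2k})R,\quad A_\delta=z^kA+\epsilon\xi.$$
Then $(R_\delta,A_\delta)$ is a model of genus $g+k$.

\begin{prop}\label{prop:handle}
Let $c$ and $c_\delta$ be the central curves of $(R,A)$ and $(R_\delta,A_\delta)$. For every $\tau$, $c_\delta(\tau)\to J_{e^\tau\xi}(c(\tau))$ as $\delta\to0$.
\end{prop}
\begin{proof}
Multiplying $A$ and $\xi$ by $e^\tau$, we may take $\tau=0$. Let $h$ be the harmonic metric of $(R,A)$, and let $D\subset\{|z|<1\}$ be a closed disc about $0$ containing no root of $R$.

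\emph{Step 1: an approximate solution.} Write $J_\xi(h(0))=h(0)\cdot e^{X(0)}$. Extend $X(0)$ to a smooth $\g_0$-valued function $X(z)$ that is Hermitian for $h(z)$ and supported in the interior of $D$. Put
$$U=-\log|\cdot|*\sigma,\qquad\chi(z)=1+\frac{U(z/\delta)}L,\qquad\omega(z)=\frac{\epsilon^2}{|z^{2k}-\delta^{2k}|}=\frac{\pi}{L\delta^2}\,\sigma(z/\delta).$$
Then $2\partial_z\partial_{\bar z}\chi=-\omega$. Over $D$, the density $\omega$ lifts to a smooth density on $S_{R_\delta}$, so the continuous function $\chi$ lifts to a smooth function.

Since $U(z)=-\log(1+|z|)+O(1)$, we have $L\chi=-\log(\delta+|z|)+O(1)$. Also, $|\nabla\chi|$ is bounded by the convolution of $1/|z|$ with a measure of mass $1/L$. Hence $\chi$ is uniformly bounded on $D$, and
\begin{equation}\label{eq:chi}
\chi(0)\to1,\qquad\|\chi\|_{L^{3/2}(D)}+\|\nabla\chi\|_{L^{3/2}(D)}=O(1/L).
\end{equation}
Put $\tilde h=h\cdot e^{\chi X}$. Its values lie in a fixed compact set, and $\tilde h(0)\to J_\xi(h(0))$.

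\emph{Step 2: the error.} Let $\varphi_\delta=A_\delta/\sqrt{R_\delta}$ and $\E=\E(\tilde h,\varphi_\delta)$. We claim that $\|\E\|_*\to0$. Outside $D$ we have $\tilde h=h$ and $|\E|\le o(1)(1+|z|)^{2g-2}/|R|$. This density tends to $0$ in $L^{3/2}$ of the sphere.

On $D$, put $\Phi(z,\lambda)=H(z)e^{2\lambda X(z)}$. Then
$$\tilde H^{-1}\partial_z\tilde H=(\Phi^{-1}\partial_z\Phi)(z,\chi)+2(\partial_z\chi)X.$$
Differentiating and using the equation for $h$, we get
$$-\partial_{\bar z}(\tilde H^{-1}\partial_z\tilde H)=-\frac{[A,A^{*_h}]}{|R|}+\omega X+O(|\chi|+|\nabla\chi|).$$
We add $[A_\delta,A_\delta^{*_{\tilde h}}]/|R_\delta|$ and expand, to obtain
$$\E=\omega\Big(X+\frac{[\xi,\xi^{*_{\tilde h}}]}{|R|}\Big)+O\Big(|\chi|+|\nabla\chi|+\frac{\delta^{2k}+\epsilon|z|^k}{|z^{2k}-\delta^{2k}|}\Big).$$
Since $k\geq2$, rescaling by $\delta$ shows that the last fraction has $L^{3/2}$-norm $O(\delta^{1/3})$. Together with \eqref{eq:chi}, this disposes of the second term.

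The factor multiplying $\omega$ is a smooth function of $(z,\chi)$, and by \eqref{eq:J} it vanishes at $(0,1)$. So the first term is $O(\omega|z|+\omega|1-\chi|)$. Again $\omega|z|$ has $L^{3/2}$-norm $O(\delta^{1/3})$. Finally,
$$\omega|1-\chi|=\frac{\pi}{L^2\delta^2}\,(|U|\sigma)(z/\delta),\qquad|U|\sigma\in L^1(\C)\cap L^{3/2}(\C).$$
Since $\log^+(1/|x-\delta z|)\le L+\log^+(1/|x/\delta-z|)$, the restriction of this density to $D$ has $*$-norm $O(1/L)$. The claim follows.

\emph{Step 3: convergence.} Apply Lemma \ref{lem:compare} to $(R_\delta,A_\delta)$ and $\tilde h$. Choose the disc $B$ disjoint from $D$. For suitable square roots, $\varphi_\delta\to\varphi$ uniformly on $B$, so \eqref{eq:coercive} holds for $\varphi_\delta$ with a uniform constant. With \eqref{eq:energy}, it gives $\|w\|_{L^2}^2\le C(1+M)^2\|\E\|_*$. By \eqref{eq:sup}, $M\le C(1+M)\|\E\|_*^{1/2}$ for small $\delta$. So $M\to0$, and $c_\delta(0)$ has the same limit as $\tilde h(0)$.
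\end{proof}

\begin{lem}\label{lem:project}
Let $v\in\fa$ and $\beta\in\Lambda$. If $\tau\mapsto o\cdot e^{\tau v}$ belongs to $\mathcal L$, then so does $\tau\mapsto o\cdot e^{\tau\pi_\beta(v)}$.
\end{lem}
\begin{proof}
Let $\xi\neq0$ have weight $\beta$. By Proposition \ref{prop:handle} and the continuity of $J_{e^\tau\xi}$, the curve $J_{e^\tau\xi}(o\cdot e^{\tau v})$ belongs to $\mathcal L$. For $w\in\fa$, the adjoint of $\xi$ with respect to $o\cdot e^w$ is $e^{2\beta(w)}\xi^*$. By \eqref{eq:bracket} and \eqref{eq:J}, our curve is therefore $o\cdot e^{\tau v-\lambda(\tau)\beta}$, where $\lambda(\tau)>0$ solves
$$\log\lambda+2|\beta|^2\lambda=\log|\xi|^2+2\tau(1+\beta(v)).$$
Translating by an element of $\exp\fa$, we may replace $\lambda(\tau)$ by $\lambda(\tau)-\lambda(0)$. As $|\xi|\to\infty$ we have $\lambda\to\infty$ locally uniformly in $\tau$, and so $\lambda'\to(1+\beta(v))/|\beta|^2$. The translated curves converge to $o\cdot e^{\tau\pi_\beta(v)}$.
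\end{proof}

\begin{proof}[Proof of Theorem B, optimality]
We treat $a_\theta$; the argument for $b_\theta$ is the same. Choose $\beta\in\Lambda$ and $v=\pi_{\beta_N}\cdots\pi_{\beta_1}(0)$ with $1+\beta(v)$ close to $a_\theta$, and let $\xi\ne0$ have weight $\beta$. For a curve $c$ in $\X$, put
$$\mathcal R(c)=|t|^2\,|\xi|^2_{c(\log|t|)}\big/|\xi|^2_{c(0)}.$$
For the geodesic $o\cdot e^{\tau v}$ this equals $|t|^{2(1+\beta(v))}$. That geodesic is in $\mathcal L$ by Lemmas \ref{lem:constant} and \ref{lem:project}. So some model $(R,A)$, of genus $g$ say, has a central curve with $|\mathcal R(c)-|t|^{2a_\theta}|<\eta$.

Let $k\ge2$ be arbitrary, and apply Proposition \ref{prop:handle} with the zero vector. Since $J_0$ is the identity, the same strict inequality holds for $(R_\delta,z^kA)$ when $\delta$ is small. Fix such a $\delta$. By continuity of the harmonic metric, the inequality persists for $(R_\delta,z^kA+\epsilon'\xi)$ with $\epsilon'\ne0$ small.

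At a point over $z=0$, the Higgs field of this last model is a non-zero multiple of $\xi$. So $e(f_t)/e(f_1)$ at that point is the value of $\mathcal R$ on its central curve. Since $\dim\g_1\ge2$, a further small perturbation of the polynomial makes $\phi$ nowhere zero. The genus is $g+k$, with $k\geq2$ arbitrary.
\end{proof}

\section{Monotonicity Theorem}
\subsection{Proof of Theorem A, the equivalences}
By Theorem B, condition (1) holds if and only if $a_\theta\ge0$. For $\beta,\gamma\in\Lambda$,
\begin{equation}\label{eq:step}
1+\beta(\pi_\gamma(v))=1+\beta(v)-\frac{\nu(\beta,\gamma)}{|\gamma|^2}\,(1+\gamma(v)).
\end{equation}
If (2) holds, this shows that every $\pi_\gamma$ preserves
$$\Sigma=\{v\in\fa:1+\beta(v)\ge0\text{ for all }\beta\in\Lambda\}.$$
So $\Omega_\theta\subset\Sigma$ and $a_\theta=0$. If (2) fails, take $\beta\ne\gamma$ with $\nu(\beta,\gamma)>0$ and $|\beta|\ge|\gamma|$. For $v=\pi_\beta(0)$ we have $1+\beta(v)=0$ and $1+\gamma(v)=1-\nu(\beta,\gamma)/|\beta|^2>0$. Then \eqref{eq:step} is negative, and $a_\theta<0$. Thus (1) and (2) are equivalent.

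Next we show that (2) is equivalent to the condition
\begin{equation}\label{eq:diagram}
\nu(\alpha_i,\alpha_i+\alpha_j)\le0\quad\text{whenever $i,j$ are adjacent, $p_i=1$ and $p_j=0$.}
\end{equation}
For such $i,j$, the sum $\alpha_i+\alpha_j$ is a weight of $V_i$, so (2) implies \eqref{eq:diagram}.

Conversely, assume \eqref{eq:diagram}. Let $p_i=1$, and let $\gamma\ne\alpha_i$ be a weight of some $V_{i'}$. Then $\gamma=\alpha_{i'}+\sum_{p_j=0}k_j\alpha_j$ with integers $k_j\ge0$. If $i'\ne i$, every term pairs non-positively with $\alpha_i$. If $i'=i$, then $k_j\ge1$ for some $j$ adjacent to $i$, because the other $E_j$ commute with $E_i$. In both cases $\nu(\alpha_i,\gamma)\le0$. So every weight in one of the orbits $W_0\alpha_i$, $p_i=1$, pairs non-positively with every other weight of $\g_1$. A weight $\gamma$ outside these orbits lies in their convex hull, so $|\gamma|^2\le0$ and $\gamma=0$. This proves (2).

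Condition \eqref{eq:diagram} is automatic for $\mathrm A_1^{(1)}$. For any other diagram, it says that the labels can change only across a multiple edge, with the label $1$ on the shorter root. Going through the affine Dynkin diagrams \cite[\S4.8]{Kac} gives Table \ref{table}. Its last two columns follow from Theorem \ref{thm:kac}. \qed

\subsection{Proof of Theorem A, strictness}
Assume (2), so that $T\ge0$, and suppose that $(P,\phi)$ is not fixed by $\C^*$. Since we may rescale $\phi$, it suffices to show that \eqref{eq:de} is positive on the stated set. We first prove that $\mathcal N=\ker T$ is a parallel subbundle of $\mathcal C_1$, following the argument of \cite[\S8]{Ha}.

At a point $x$, arrange that $u\in\fa$, and let $\xi\in\g_1$ be a unit vector of weight $\beta$. By \eqref{eq:bracket} and \eqref{eq:system},
\begin{equation}\label{eq:DT}
h((\Delta T)\xi,\xi)=4\sum_{\gamma\in\Lambda}\nu(\beta,\gamma)(1+\gamma(u))|\varphi_\gamma|^2.
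\end{equation}
The terms with $\gamma\neq\beta$ are non-positive. So \eqref{eq:DT} is at most $C\,h(T\xi,\xi)$, with $C$ locally uniform.

Let $d$ be the largest dimension of a fibre of $\mathcal N$, and let $\lambda\ge0$ be the sum of the $d$ smallest eigenvalues of $T$. At any $x$, choose orthonormal weight vectors $\xi_1,\dots,\xi_d$ for these eigenvalues, and extend them by radial parallel transport. The function $\sum h(T\xi_j,\xi_j)$ touches $\lambda$ from above at $x$, and its Laplacian there is at most $C\lambda(x)$. So $\Delta\lambda\le C\lambda$ in the barrier sense. Since $\lambda$ vanishes somewhere, the strong maximum principle (see \cite{Ca}) gives $\lambda\equiv0$. Hence $\mathcal N$ is a smooth subbundle of rank $d$.

For a local section $\xi$ of $\mathcal N$, differentiating $T\xi=0$ twice gives
$$h((\Delta T)\xi,\xi)=2\sum_{i=1,2}h(T\nabla_i\xi,\nabla_i\xi)\ge0.$$
If $\xi(x)$ is a unit weight vector, then every term of \eqref{eq:DT} is non-positive. So all those terms vanish, and $\nabla_i\xi(x)\in\mathcal N$. Such vectors span $\mathcal N_x$, so $\mathcal N$ is parallel.

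The component $\phi'$ of $\phi$ orthogonal to $\mathcal N$ is therefore holomorphic, and \eqref{eq:de} is positive wherever $\phi'\ne0$. If $\phi'\equiv0$, then $[u,\phi]=-\phi$, and $u$ is parallel by \eqref{eq:u}. This would make $(P,\phi)$ a fixed point. So $\phi'$ has finitely many zeros.

Finally, suppose that all labels are $1$. Then $\Lambda=\{\alpha_0,\dots,\alpha_\ell\}$, and on $\tilde S$ the weights and the weight lines of $\mathcal C_1$ are parallel. We show that $\mathcal N=0$. Since $\sum n_i(1+\alpha_i(u))>0$, some weight line is not in $\mathcal N$. If $\mathcal N\ne0$, there are then adjacent nodes $i,j$ such that $\mathcal N$ contains the line of $\alpha_i$ but not that of $\alpha_j$. The vanishing of the terms of \eqref{eq:DT} gives $\varphi_{\alpha_j}\equiv0$. So the set $I$ of weights that occur in $\phi$ is linearly independent. The monodromy preserves $I$, so $v=\pi_I(0)$ is a parallel section on $S$ with $[v,\phi]=-\phi$. Again $(P,\phi)$ would be a fixed point. \qed

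\subsection{Proof of Corollary B}
The general bounds follow from Lemma \ref{lem:omega}(1). If $m=r=\sum n_i$, then all labels are $1$, so $a_\theta=0$. Number the nodes so that $n_0=1$, and let $I=\{\alpha_1,\dots,\alpha_\ell\}$. Then $v=\pi_I(0)$ lies in $\Omega_\theta$ and $1+\alpha_0(v)=r$. This proves (1).

For (2), $\theta$ comes from a grading of $\C^n$ by $\mathbb Z/m$, and $\g_1$ consists of the endomorphisms of degree $1$. Every degree occurs, since otherwise $\g_1$ would generate a nilpotent algebra. Choose a homogeneous basis of $\C^n$. Then $\Lambda$ consists of the functions $v_q-v_p$, for basis vectors $p,q$ with $\deg q=\deg p+1$. We identify an ordering of the basis with the point of $\fa$ at which the vector in place $j$ has coordinate $\frac{n+1}2-j$.

Call $m$ consecutive places a \emph{window} if their vectors have degrees $i,i+1,\dots,i+m-1$, in this order, for some $i$. Any cyclic rotation of a window is effected by a projection $\pi_I$. Indeed, if $q_1,\dots,q_m$ is the new order, take $I=\{v_{q_{j+1}}-v_{q_j}:j<m\}$. Such a move is undone by another rotation of the same window.

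Start from an ordering whose first $m$ places form a window. Rotate the window until its first vector has the same degree as the vector just after the window. Then the $m$ places one step further on form a window. Repeat until the window occupies the last $m$ places, and finish with an arbitrary rotation.

Performing these moves and then undoing them gives a product of projections that fixes the initial ordering. Consecutive windows overlap, since $m\ge2$, and every basis vector occurs in some window. So the weights used span $\fa$. By Lemma \ref{lem:omega}(3), the initial ordering lies in $\Omega_\theta$, and hence so does the final one.

In the final ordering, the first vector $p$ is outside the window because $m<n$, and the last vector $q$ can have any degree. Taking $\deg q=\deg p+1$ gives the value $1+v_q-v_p=2-n$. Taking $\deg q=\deg p-1$ gives $1+v_p-v_q=n$. \qed

\end{document}
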